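\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\eop}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}
\title{Counting the Twisted Photons of Anti-Self-Dual and Quaternionic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twistor correspondence for hyper-Hermitian four-manifolds is strengthened by sharp bounds on the fibrations over $\CP^1$ which one twistor space can carry. A Riemannian conformal structure which is not flat is shown to admit at most four hyper-Hermitian structures, even locally. The bound is attained, and the twistor spaces which attain it come from quadrilinear hypersurfaces in $(\CP^1)^4$. Sharp bounds are also obtained for complexified metrics and for quaternionic manifolds of every dimension $4n$. In particular a finite number of compatible hypercomplex structures near a point is at most $3n+1$.
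\end{abstract}

\section{Hyper-Hermitian structures in a conformal class}

A hyper-Hermitian structure on an oriented conformal four-manifold $\M$ is a triple of integrable orthogonal complex structures which induce the orientation and satisfy
\[
J_1J_2=-J_2J_1=J_3 .
\]
Two triples which differ by a constant rotation will be counted as the same structure. We consider both Riemannian manifolds and complexified ones, on which all the data are holomorphic. In either case the conformal structure is anti-self-dual (ASD), so it has a twistor space \cite{Pe,AHS}. The twistor spaces which occur were characterised by Dunajski (for the Riemannian case see also \cite{Bo,PS}).

\begin{prop}\cite{D}\label{known}
Let $\PT$ be a complex three-fold with
\begin{itemize}
\item[(A)] a holomorphic map $\mu:\PT\to\CP^1$,
\item[(B)] a four-parameter family of sections of $\mu$ with normal bundle $\OO(1)\oplus\OO(1)$.
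\end{itemize}
Then these sections form a complexified hyper-Hermitian manifold, and locally every such manifold is of this form.
\end{prop}

The line bundle $K^*\otimes\mu^*\OO(-4)$, where $K$ is the canonical bundle of $\PT$, is the twisted photon of \cite{D}. It corresponds to the ASD Maxwell field $dA$, where $A$ is the Lee form.

The conformal structure depends only on the curves in $(B)$. Proposition \ref{known} does not say how many maps $(A)$ are compatible with these curves, or how far the twisted photon determines the map. We shall answer both questions. Write $\mathcal{H}_x$ for the set of germs at $x\in\M$ of hyper-Hermitian structures in the given conformal class.

\begin{prop}\label{four}
Let $\M$ be a complexified ASD four-manifold and let $x\in\M$. If $\M$ is conformally flat near $x$, then $\mathcal{H}_x\cong\C^4$. Otherwise $\mathcal{H}_x$ consists of
\begin{itemize}
\item[(a)] at most four points, or
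\item[(b)] one copy of $\C^2$ and at most two points, or
\item[(c)] two copies of $\C^2$.
\end{itemize}
Two structures lie in the same piece if and only if they have the same twisted photon. The largest possibility occurs in each of the three cases. Whenever it occurs, a neighbourhood of a general twistor line is an open subset of a resolution of a hypersurface of multidegree $(1,\dots,1)$ in
\[
(\CP^1)^4,\qquad \CP^2\times\CP^1\times\CP^1,\qquad \CP^2\times\CP^2
\]
respectively.

A Riemannian conformal structure which is not flat near $x$ has at most four germs of hyper-Hermitian structures at $x$, and there are examples with exactly four.
\end{prop}

Earlier work on this question concerns obstructions and pairs of structures. A hyper-Hermitian structure determines an Einstein--Weyl connection, and Eastwood and Tod \cite{ET} found local constraints on such connections in a given conformal class. Calderbank \cite{C1} described pairs of them by conformal submersions. Apostolov and Gauduchon \cite{AG} showed that on a self-dual Einstein Hermitian manifold a non-closed hyper-Hermitian structure is accompanied by a second one. On the algebraic side, a single linear system of degree one on a rational curve with ample normal bundle was studied in \cite{IV,IN,BH}. Our subject is the relations between different systems of this kind. We know of no earlier sharp bound for general ASD structures, or in higher dimensions.

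In Section 2 we study meromorphic functions of degree one on twistor lines. In Section 3 we show that all relations between them are built up one multilinear equation at a time. The main result, Proposition \ref{main}, holds in every dimension $4n$. It is proved in Section 4, where we also construct the extremal examples and deduce Proposition \ref{four}. Section 5 contains some consequences. The standard twistor theory which we use is collected in the Appendix.

\section{Pencils of degree one}

Let $\PT$ be a complex manifold of dimension $2n+1$ and let $l\subset\PT$ be a smooth rational curve with normal bundle $\OO(1)^{2n}$. Its small deformations are called lines, and the degree of a line bundle or a divisor is its degree on a line. No fibration is assumed. All objects are germs along $l$. We represent any finite number of them on a neighbourhood $U$ of $l$ which is the union of a connected open family of lines. Tensor products of line bundles are written additively. Since $l$ has a basis of simply connected neighbourhoods, the group of germs of line bundles has no torsion.

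The lines through any point of $U$ sweep out a set with non-empty interior. Therefore
\begin{equation}\label{order}
\mbox{a non-zero section of a bundle of degree $e$ has no zero of order $>e$.}
\end{equation}
In particular a non-zero effective divisor has positive degree, and an effective divisor of degree one is prime. It follows that
\begin{equation}\label{common}
\begin{array}{c}
\mbox{two bundles of degree one are isomorphic if they have non-zero}\\
\mbox{sections which vanish on a common piece of hypersurface.}
\end{array}
\end{equation}

Let $\LL=\{L_i\}$ be the set of isomorphism classes of line bundles of degree one with at least two independent sections. We identify subsets of $\LL$ with sets of indices, and put
\[
V_i=H^0(L_i),\qquad m_i=\dim V_i-1\geq 1 .
\]
Two independent sections of $L_i$ have no common divisor. By (\ref{order}) a section is determined by its one-jet at any point. Hence a subspace $V\subset V_i$ of dimension $m+1\geq2$ defines a submersion to $\CP^m$ outside a set of codimension at least two. If $s_0,\dots,s_m$ is a basis of $V$, we call the ratios $s_\alpha/s_0$, $\alpha>0$, {\em coordinates} of $V$. They generate a field $\C(V)$.

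A {\em pencil} is a ratio $\mu$ of two independent sections of some member of $\LL$. That member is the bundle of the polar divisor of $\mu$, and is denoted by $L_\mu$. More generally, a finite-dimensional space $V\neq0$ of meromorphic functions can be regarded as a space of sections, without common divisor, of a unique line bundle $L(V)$. Its degree is positive unless $\dim V=1$.

{\em All fields considered below are generated over $\C$ by pencils.}

\begin{lemma}\label{rational}
Let $Y$ be a field and $\mu$ a pencil which is functionally dependent on elements of $Y$. Then $\mu\in Y$.
\end{lemma}
{\bf Proof.} Choose a maximal functionally independent set of pencils $\xi_1,\dots,\xi_d\in Y$. Let $X\subset(\CP^1)^{d+1}$ be the Zariski closure of the image of $(\xi_1,\dots,\xi_d,\mu)$. We first use Siegel's counting argument. There are $(e+1)^{d+1}$ monomials of degree at most $e$ in each variable. They give sections of a bundle of degree $(d+1)e$. Near a general point they are functions of $d$ variables, so their jets of order $(d+1)e$ span a space of dimension $O(e^d)$. By (\ref{order}) they are linearly dependent for large $e$. Thus $X$ is an irreducible hypersurface.

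The images of general lines have multidegree $(1,\dots,1)$ and join a Zariski dense set of pairs of points of $X$. By properness of the Chow variety, any two points $z\neq z'$ of $X$ lie on a connected effective one-cycle in $X$ of this multidegree. Each coordinate is injective on one component of the cycle and constant on the others. Take a shortest chain of components from $z$ to $z'$. It uses each component at most once, and enters and leaves it at different points. So a coordinate which is not constant on the chain takes different values at $z$ and $z'$.

If $z$ and $z'$ differ only in the last coordinate, the chain is therefore the whole coordinate line through them. The general fibre of $X\to(\CP^1)^d$ is finite, so it is a single point. Hence $\mu\in\C(\xi_1,\dots,\xi_d)$.
\eop
A similar degeneration, of lines through two points of one fibre, is used in \cite{BH}.

The lemma shows that functional and algebraic independence of pencils agree, and that a transcendence basis of $Y$ which consists of pencils generates $Y$. We shall need two more consequences.
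\begin{itemize}
\item Let $T$ be a set of pencils independent over $Y$. A pencil $\mu\in Y(T)$ has the form $P/Q$, where $P,Q\in Y[T]$ are coprime and of degree at most one in each variable. Indeed, if $\mu$ depends on $\xi\in T$, then $\xi$ is a rational function over $Y$ of $\mu$ and the other variables.
\item If the coordinates of $V_i$ have transcendence degree $m_i-1$ over $Y$, then their irreducible relation over $Y$ is linear. Indeed, for a general basis the degree of the relation is the degree of the last coordinate over the field generated by $Y$ and the others.
\end{itemize}

Let $\E$ be a saturated subsheaf of the cotangent sheaf of $\PT$. It is a subbundle outside a set of codimension at least two, which a general line avoids. Put
\[
a(\E)=-\deg\E-\mathrm{rank}\,\E ,
\]
and call $\E$ {\em tight} if $a(\E)=1$. Write $\E\vee\E'$ for the saturation of $\E+\E'$.

\begin{lemma}\label{tight}
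If $\E\neq0$ then $a(\E)\geq1$. Let $\E$ and $\E'$ be tight.
\begin{itemize}
\item[(i)] If $\E\cap\E'\neq0$, then $\E\cap\E'$ is tight, and the fibres satisfy $\E_z\cap\E'_z=(\E\cap\E')_z$ outside codimension two.
\item[(ii)] If $\E\cap\E'=0$, then $\dim(\E_z\cap\E'_z)\leq1$ outside codimension two.
\end{itemize}
\end{lemma}
{\bf Proof.} On a general line $\E$ is a subbundle of $\OO(-2)\oplus\OO(-1)^{2n}$, so $a(\E)\geq0$. In the case of equality it is a sum of copies of $\OO(-1)$, and maps to zero in the cotangent bundle of the line. The tangent vectors of lines fill an open set, so $\E=0$.

Let $\Delta$ be the zero divisor of the determinant of the generic isomorphism
\[
(\E\oplus\E')/(\E\cap\E')\longrightarrow\E\vee\E' .
\]
Its multiplicity along a prime divisor is at least the jump of $\dim(\E_z\cap\E'_z)$ there. Both assertions follow from $\deg\Delta=2-a(\E\vee\E')-a(\E\cap\E')$.
\eop

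The differentials of a field $Y$ generate a saturated sheaf $\Om_Y$. It defines a foliation on whose leaves the elements of $Y$ are constant. Put $K_Y=\det\Om_Y$ and $a(Y)=a(\Om_Y)$, and call $Y$ tight if $\Om_Y$ is. If $V\subset V_i$ and $\dim V\geq2$, then $K_{\C(V)}=-(\dim V)L_i$, so $\C(V)$ is tight.

Let $T=\{\xi_1,\dots,\xi_r\}$ be a set of pencils independent over $Y$, and write $\xi_j=u_j/u'_j$ as a ratio of sections. Exterior multiplication by the forms $u'_jdu_j-u_jdu'_j$ maps $K_Y-2\sum L_{\xi_j}$ to $K_{Y(T)}$. Let $R(T/Y)$ be the zero divisor of this map. Then
\begin{equation}\label{ram}
\deg R(T/Y)=r+a(Y)-a(Y(T)).
\end{equation}
The next lemma is a relative version of the fact that irreducible multilinear hypersurfaces have rational, and hence canonical, singularities \cite{Br,BMW}. We give a direct proof, which is valid on any complex manifold.

\begin{lemma}\label{val}
Let $\PP$ be a finite set of forms over $Y$ without common factor, each linear in every pair $(u_j,u'_j)$. Let $V$ be the complex span of their coefficients. Regard them as sections of $L(V)+\sum L_{\xi_j}$. Then their common divisor $B(\PP)$ satisfies $B(\PP)\leq R(T/Y)$.
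\end{lemma}
{\bf Proof.} Let $v$ denote the order of functions and of differential forms along a prime divisor. After replacing some $\xi_j$ by $1/\xi_j$ we have $v(\xi_j)\geq0$, and we regard $\PP$ as a subset of $Y[T]$. Let $\omega_0$ be the product of the differentials of a transcendence basis of $Y$, and put $\omega_j=\omega_{j-1}\wedge d\xi_j$. We must show that
\[
\min v(\PP)-\min v(V)\leq v(\omega_r)-v(\omega_0).
\]
This is clear for $r=0$. In general write $P=\alpha_P\xi_r+\beta_P$ for $P\in\PP$. The set $\PP'$ of all $\alpha_P,\beta_P$ has no common factor and has the same coefficients. By induction it is enough to prove
\[
\min v(\PP)-\min v(\PP')\leq v(\omega_r)-v(\omega_{r-1}).
\]
Divide by an element of $Y'=Y(\xi_1,\dots,\xi_{r-1})$ so that $\min v(\PP')=0$. The right hand side is non-negative, so we may suppose that $\min v(\PP)>0$. Then $v(\alpha_P)=0$ for some $P$. By Gauss's lemma some $Q\in\PP$ is not proportional to $P$ over $Y'$. Thus $\delta=\alpha_PQ-\alpha_QP$ is a non-zero element of $Y'$ with $v(\delta)>0$. The function $h=P^{v(\delta)}\delta^{-v(P)}$ has order zero, and
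\[
\omega_{r-1}\wedge\frac{dh}{h}=v(\delta)\,\frac{\alpha_P}{P}\,\omega_r .
\]
Therefore $v(\omega_r)-v(P)\geq v(\omega_{r-1})$.
\eop

\begin{lemma}\label{attach}
Let $T$ be a set of pencils independent over $Y$, and let $\mu=P/Q\in Y(T)$ be a pencil, in lowest terms, which depends on every member of $T$. Assume either that $Y=\C$, or that $Y$ is tight and $\mu\notin\C(T)$. Let $V$ be the span of the coefficients of $P$ and $Q$, and put $\Lambda=L(V)$. Then $Y(T)$ is tight, $\deg\Lambda=a(Y)$, $B(P,Q)=R(T/Y)$, and
\begin{equation}\label{adj}
K_Y-K_{Y(T)}=L_\mu+\sum_{\xi\in T}L_\xi-\Lambda .
\end{equation}
\end{lemma}
{\bf Proof.} Since $\mu$ depends on every variable, $P$ and $Q$ remain coprime when made homogeneous of degree one in each pair. We have $L_\mu=\Lambda+\sum L_\xi-B(P,Q)$. Lemma \ref{val} and (\ref{ram}) give
\[
1=\deg\Lambda+r-\deg B(P,Q)\geq(\deg\Lambda-a(Y))+a(Y(T)).
\]
The first term on the right is non-negative, because $\dim V\geq2$ if $\mu\notin\C(T)$. The second is at least one. So equality holds throughout, and the effective divisor $R(T/Y)-B(P,Q)$ has degree zero. It therefore vanishes, and (\ref{adj}) follows.
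\eop
When $Y$ is tight we call $\Lambda\in\LL$ the {\em anchor} of $\mu$. Note that $\C(V)\subset Y$ and $\mu\in\C(V)(T)$. The set $T$ may be empty, in which case the anchor is $L_\mu$.

\section{Relations between twisted photons}

For a finite set $S\subset\LL$ let $Y_S$ be the field generated by the $\C(V_i)$, $i\in S$, and let $\rho(S)$ be its transcendence degree. We say that $S$ is
\begin{itemize}
\item {\em independent} if $\rho(S)=\sum_Sm_i$, and a {\em circuit} if it is a minimal dependent set;
\item {\em tight} if $Y_S$ is tight;
\item {\em closed} if $L_\mu\in S$ for every pencil $\mu\in Y_S$.
\end{itemize}
A set $\{L_i\}$ is independent and tight. It is also closed, since coprime forms on $\CP^{m_i}$ pull back under a submersion to sections without common divisor.

The set $T$ in Lemma \ref{attach} will often consist of the coordinates of several spaces of sections. We then make a general linear change of coordinates in each space. This ensures that each of the finitely many pencils under discussion, if it depends on one coordinate of a space, depends on all of them. One-dimensional spaces have no coordinates and are ignored.

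\begin{lemma}\label{circuit}
Let $C$ be a circuit. Then $C$ is tight, and
\begin{equation}\label{sum}
\rho(C)=\sum_Cm_i-1,\qquad -K_{Y_C}=\sum_Cm_iL_i,\qquad \sum_Cm_i\geq4 .
\end{equation}
The Zariski closure of the image of $\PT$ in $\prod_C\CP^{m_i}$ is a hypersurface of multidegree $(1,\dots,1)$.
\end{lemma}
{\bf Proof.} Put $c=\sum m_i-\rho(C)$ and fix $j\in C$. There is a subspace $V'_j\subset V_j$ of codimension $c$ whose coordinates, with those of the other $V_i$, form a transcendence basis $T$ of $Y_C$. Take $0\neq s_0\in V'_j$ and a general $s\in V_j$. The pencil $s/s_0$ depends on the coordinates of $V'_j$, as one sees by specialising $s$ to $V'_j$. It depends on each other $V_i$, since otherwise $C\setminus\{i\}$ would be dependent. By Lemma \ref{attach}, $C$ is tight and
\[
-K_{Y_C}=\sum_Cm_iL_i-(c-1)L_j .
\]
This holds for every $j\in C$. The $L_j$ are distinct and there is no torsion, so $c=1$. The resulting relation is linear in each $V_i$ by the second consequence of Lemma \ref{rational}.

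If $C$ has two elements, both have $m_i\geq2$, because one-element sets are closed. It remains to exclude three elements with $m_i=1$. In that case $\xi_3=P/Q$ with $P,Q$ bilinear in $\xi_1,\xi_2$. The divisor $B(P,Q)$ has degree one, and is mapped by $(\xi_1,\xi_2)$ to one of the finitely many common zeros of $P$ and $Q$. Then $L_{\xi_1}=L_{\xi_2}$ by (\ref{common}), a contradiction.
\eop

\begin{lemma}\label{anchor}
Let $Y$ be tight and let $T\neq\emptyset$ be a set of pencils independent over $Y$. Let $\mu,\mu'\in Y(T)\setminus\C(T)$ be pencils which depend on every member of $T$. Then they have the same anchor, and $L_\mu=L_{\mu'}$.
\end{lemma}
{\bf Proof.} By (\ref{adj}) it is enough to prove the first assertion. Use the notation of Lemma \ref{attach}, with primes for $\mu'$, and suppose that $\Lambda\neq\Lambda'$. The fields $Y_1=\C(V)$ and $Y_2=\C(V')$ are tight. So are $Y_1(T)$ and $Y_2(T)$, by Lemma \ref{attach} applied over $Y_1$ and $Y_2$. By Lemma \ref{circuit}, $\rho(\{\Lambda,\Lambda'\})$ is at most one less than its maximal value, so $\Om_{Y_1}\cap\Om_{Y_2}$ has rank at most one. Also $\Om_Y\cap\Om_{Y_i(T)}=\Om_{Y_i}$, because $T$ is independent over $Y$. Lemma \ref{tight} now shows that, outside codimension two,
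\begin{equation}\label{small}
\dim\big(\Om_{Y,z}\cap\Om_{Y_1(T),z}\cap\Om_{Y_2(T),z}\big)
=\dim\big(\Om_{Y_1,z}\cap\Om_{Y_2,z}\big)\leq1 .
\end{equation}

By (\ref{ram}), $\deg R(T/Y)=r>\deg R(T/\C)$. Choose a prime divisor $D$ which has larger multiplicity in $R(T/Y)$ than in $R(T/\C)$, and a general point $z\in D$. Write
\[
P=\sum s_\alpha P_\alpha,\qquad Q=\sum s_\alpha Q_\alpha ,
\]
where the sections $s_\alpha$ of $\Lambda$ form a basis of $V$ with $s_0(z)\neq0$, and $P_\alpha,Q_\alpha$ are multilinear forms in $T$ over $\C$. Let $g$ be one of these forms with least order along $D$. By Lemma \ref{val} this order is at most the multiplicity of $D$ in $R(T/\C)$. Since $B(P,Q)=R(T/Y)$, both $P/g$ and $Q/g$ vanish on $D$. In particular $D$ is, near $z$, the zero set of the function $P/(s_0g)\in Y_1(T)$, so it is a union of leaves of $Y_1(T)$. In the same way it is a union of leaves of $Y_2(T)$.

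The functions $P_\alpha/g$, $Q_\alpha/g$ and their primed analogues belong to $\C(T)$ and are holomorphic near $z$. Let $F$ be their common level set in $D$ through $z$. It is a submanifold, as $z$ is general, and it contains the leaves of $Y_1(T)$ and $Y_2(T)$ through $z$. Let $\pi$ be a local submersion whose fibres are the leaves of $Y$. By (\ref{small}), $\pi|_F$ has corank at most one at $z$. Hence $\pi(F)$ contains a piece of hypersurface $\Gamma$.

The sections $\sum(P_\alpha/g)(z)\,s_\alpha$ and $\sum(Q_\alpha/g)(z)\,s_\alpha$ of $\Lambda$ vanish on $F$, and one of them is non-zero. Its ratio to $s_0$ lies in $Y$ and so factors through $\pi$. This section therefore vanishes on $\pi^{-1}(\Gamma)$. The same is true of a non-zero section of $\Lambda'$. Then $\Lambda=\Lambda'$ by (\ref{common}), a contradiction.
\eop

A finite set $b\subset\LL\setminus S$ is {\em linked} to $S$ if $\rho(S\cup b)<\rho(S)+\rho(b)$. We shall build $\LL$ by adjoining smallest linked sets, in the manner of an ear decomposition of a matroid.

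\begin{prop}\label{ear}
Let $S$ be closed and tight, and let $b$ have the least cardinality among sets linked to $S$. Then $S\cup b$ is closed and tight,
\[
\rho(S\cup b)=\rho(S)+\sum_bm_i-1>\rho(S),
\]
and $b\cup\{\Lambda\}$ is a circuit for some $\Lambda\in S$.
\end{prop}
{\bf Proof.} Put $Y=Y_S$.

\medskip\noindent
{\em Step 1. If $b'\subset b$ is tight and $|b'|\geq2$, then $b'=b$ and $Y\cap Y_b$ contains a pencil $\nu$.}

Put $W=Y_{b'}$ and $b''=b\setminus b'$. Choose a transcendence basis $T_0$ of $Y_b$ over $W$ among the coordinates of the $V_i$, $i\in b''$. Choose a transcendence basis $y_1,\dots,y_d$ of $Y$ consisting of pencils. As $b$ is linked, there is a least $k$ with $y_k\in W(T_0,y_1,\dots,y_{k-1})$. Let $T\subset T_0\cup\{y_1,\dots,y_{k-1}\}$ be the set of variables on which $y_k$ depends. Since $b''$ is not linked, $y_k\notin\C(T)$.

Lemma \ref{attach} over $W$ gives an anchor $\Lambda'$ and a space $V'$ of its sections with $\C\neq\C(V')\subset W$ and $y_k\in\C(V')(T)$. If $\Lambda'\notin S$, then $b''\cup\{\Lambda'\}$ is linked and is smaller than $b$. So $\Lambda'\in S$ and $\C(V')\subset Y\cap W$. Thus $b'$ is linked, and $b'=b$.

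\medskip\noindent
{\em Step 2. The set $b$ is independent, and $L_\mu\in S\cup b$ for every pencil $\mu\in Y_b$.}

Note that a pencil $\nu\in Y\cap Y_b$ has $L_\nu\in S$, and lies in no $Y_{b'}$ with $b'\subsetneq b$. Suppose that $b$ is dependent. Circuits are tight, so by Step 1 $b$ is itself a circuit and such a $\nu$ exists. It depends on all of the basis $T$ used in the proof of Lemma \ref{circuit}. Comparing (\ref{adj}) with (\ref{sum}) gives $L_\nu=L_j\in b$, which is impossible. So $b$ is independent.

Now let $\mu\in Y_b$ be a pencil, and let $b'$ be the set of spaces on which it depends. This set is tight by Lemma \ref{attach}. If $|b'|=1$ then $L_\mu\in b$. Otherwise $b'=b$ and $\nu$ exists. Both pencils depend on all the spaces, and (\ref{adj}) gives $L_\mu=L_\nu\in S$.

\medskip\noindent
{\em Step 3. All the assertions hold, except perhaps that $S\cup b$ is closed.}

Put $c=\rho(S)+\sum_bm_i-\rho(S\cup b)\geq1$ and fix $j\in b$. The coordinates of any proper subset of $b$ are independent over $Y$. So there is a subspace $V'_j\subset V_j$ of codimension $c$ whose coordinates, with those of the other $V_i$, $i\in b$, form a transcendence basis $T$ of $Y_{S\cup b}$ over $Y$. Since $S$ is closed, $T\neq\emptyset$.

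Fix $0\neq s_0\in V'_j$. As in Lemma \ref{circuit}, for general $s\in V_j$ the pencil $s/s_0$ depends on all of $T$. It is not in $\C(T)$, because $b$ is independent. By Lemma \ref{attach}, $S\cup b$ is tight. Let $s$ run through a general basis of $V_j$. By Lemma \ref{anchor} the pencils $s/s_0$ have one anchor $\Lambda$, and $\Lambda\in S$ because $S$ is closed. Thus $\C(V_j)\subset Y_{\{\Lambda\}}(T)$, and
\[
\rho(b\cup\{\Lambda\})=m_\Lambda+\sum_bm_i-c .
\]
All proper subsets of $b\cup\{\Lambda\}$ are independent. So it is a circuit, and $c=1$ by Lemma \ref{circuit}.

\medskip\noindent
{\em Step 4. The set $S\cup b$ is closed.}

Suppose that $\mu\in Y_{S\cup b}$ is a pencil with $L_\mu\notin S\cup b$. By Step 2, $\mu\notin Y_b$. If $\mu$ depended on all of the basis $T$ of Step 3, Lemma \ref{anchor} would give $L_\mu=L_j$. So $\mu$ lies in $W=Y_{S\cup b'}$, where $b'=b\setminus\{k\}$ for some $k\in b$. The set $b'$ is non-empty because $S$ is closed.

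The members of $b'$ on which $\mu$ depends form, together with $L_\mu$, a linked set. By the minimality of $|b|$, $\mu$ depends on all of $b'$, and $b'\cup\{L_\mu\}$ is another linked set of least cardinality. By Lemma \ref{attach}, $W$ is tight.

By Step 3 the coordinates of $V_k$ satisfy exactly one relation over $W$. It is linear, and can be written
\[
w_0s_0+\dots+w_hs_h=0,\qquad h\geq1,
\]
where the $s_\alpha\in V_k$ are linearly independent over $\C$, and so are the $w_\alpha\in W$. Apply Lemma \ref{attach} over $W$ to $s_h/s_0$, as a function of the $s_\alpha/s_0$ with $0<\alpha<h$. It shows that the span $V'$ of the $w_\alpha$ is a space of sections of some $\Lambda'\in\LL$.

The field $\C(V')$ is not contained in $Y_{b'}$, because $b$ is independent. For $i\in b'$ it is not contained in $Y_{S\cup b'\setminus\{i\}}$, because $b\setminus\{i\}$ is not linked. So for general $w\in V'$ Lemma \ref{anchor} applies over $Y$ to the pencils $w/w_0$ and $\mu$, and gives $\Lambda'=L_\mu$. Thus $h$ independent coordinates of $H^0(L_\mu)$ lie in $W$. Step 3 for the set $b'\cup\{L_\mu\}$ forces $h=1$. But then $s_1/s_0=-w_0/w_1$, so $L_k=\Lambda'=L_\mu$. This is a contradiction.
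\eop

\section{The fibrations of a twistor space}

In dimension four a quaternionic manifold will mean an ASD conformal manifold. For any $n$, let $\mathcal{H}_x$ be the set of germs at $x$ of compatible hypercomplex structures, up to constant rotation. Its elements correspond to germs of holomorphic maps $\mu:\PT\to\CP^1$ of degree one on the line $l$ of $x$, up to M\"obius transformations. In the real case $\mu$ and the transformations must commute with the real structures (see the Appendix). The twisted photon of $\mu$ is $-K-(2n+2)L_\mu$.

\begin{prop}\label{main}
Let $x$ be any point of a real or complexified quaternionic manifold of dimension $4n$. The elements of $\mathcal{H}_x$ have finitely many different twisted photons. Those with a given twisted photon form an affine space, $\C^{2k}$ in the complexified case and $\HH^k$ in the real case. Suppose that $p$ of these spaces are points, and that the others have $k=k_1,\dots,k_t>0$. Then
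\begin{align}
p&\leq3n+1 &&\mbox{if $t=0$},\label{b1}\\
p+2(k_1+\dots+k_t)&\leq4n &&\mbox{if $t>0$, in the complexified case},\label{b2}\\
p+3(k_1+\dots+k_t)&\leq3n &&\mbox{if $t>0$, in the real case}.\label{b3}
\end{align}
For every $n$, each list $(p;k_1,\dots,k_t)$ for which equality holds does occur. For (\ref{b1}) this is true in both cases.
\end{prop}
{\bf Remarks}
\begin{itemize}
\item[(i)] There is no assumption of compactness, of symmetry, or of genericity of the curvature or the point.
\item[(ii)] A holomorphic map is determined by its germ. So the structures defined on the whole of a connected manifold form a subset of $\mathcal{H}_x$.
\item[(iii)] If $\mathcal{H}_x$ is finite, each of its elements is determined by its twisted photon.
\end{itemize}
{\bf Proof.} As there is no torsion, the twisted photon determines $L_\mu$. Call $L_i\in\LL$ {\em marked} if it comes from an element of $\mathcal{H}_x$. In the complexified case this means that $V_i$ has no base point on $l$. The corresponding elements are the two-dimensional subspaces of $V_i$ which restrict isomorphically onto $H^0(l,\OO(1))$. They form an affine space $\C^{2k}$ with $m_i=k+1$. In the real case the real structure lifts to a marked bundle as an antilinear map of square $-1$, unique up to a constant phase. So $V_i$ is quaternionic, and we take only the quaternionic subspaces. They form an affine space $\HH^k$ with $m_i=2k+1$. Call $L_i$ {\em small} if $m_i=1$.

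Choose any member of $\LL$, call it a root, and apply Proposition \ref{ear} for as long as there is a linked set. Each step increases $\rho$, so we reach a finite set $S_1$ to which nothing is linked. Then $\rho$ is additive on the union of a subset of $S_1$ and a finite subset of its complement. If $S_1\neq\LL$, choose a new root outside $S_1$ and repeat. By additivity the smallest linked sets now avoid $S_1$. Since $\rho\leq2n+1$, finitely many repetitions exhaust $\LL$. So $\LL$ is finite, it is partitioned into roots and sets $b$, and
\begin{equation}\label{count}
2n+1\geq\rho(\LL)=\sum_{\LL}(m_i-1)+\#\{\mbox{roots}\}+\sum_b(|b|-1).
\end{equation}

Let $p_b$ be the number of small marked bundles in $b$. If $|b|=1$ then $p_b=0$, because $\rho$ increases. Hence $|b|-1\geq p_b/2$ for every $b$. Moreover $|b|-1\geq2p_b/3$ unless $b$ consists of exactly two small marked bundles $L_1,L_2$. Call such a set exceptional. It lies in a circuit $C=\{\Lambda,L_1,L_2\}$, and $m_\Lambda\geq2$ by (\ref{sum}). We make two observations about it.

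First, $H^0(\Lambda)$ has no base point on $l$. Suppose that $z$ is one, and choose coordinates $\xi_1,\xi_2$ of $V_1,V_2$ which vanish at $z$. The relation of $C$ is
\[
s_0+s_1\xi_1+s_2\xi_2+s_3\xi_1\xi_2=0,\qquad s_\alpha\in H^0(\Lambda).
\]
It shows that $s_0$ vanishes to second order at $z$, so $s_0=0$. The relation is irreducible, so $s_2\neq0$. Now $s_2\xi_2$ vanishes on the hypersurface $\xi_1=0$, and (\ref{common}) gives $L_1=\Lambda$ or $L_1=L_2$, which is false. Consequently, in the complexified case there are no exceptional sets if $t=0$.

Second, there are no exceptional sets in the real case. A tight sheaf which is invariant under the real structure has odd rank. Indeed its determinant, restricted to $l$, has an antilinear involution covering the antipodal map, and so has even degree. Put $m=m_\Lambda$ and denote conjugation by a bar. If $\bar\Lambda=\Lambda$, the sheaves of $Y_{\{\Lambda\}}$ and $Y_C$ are invariant and tight, of ranks $m$ and $m+1$, which is impossible. Suppose that $\bar\Lambda\neq\Lambda$. The sheaf $\Om_{Y_C}\cap\Om_{Y_{\bar C}}$ is invariant and contains $d\xi_1$ and $d\xi_2$, which are independent. It is tight by Lemma \ref{tight}, so its rank is at least three. Therefore
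\[
\rho(C\cup\bar C)\leq2(m+1)-3=2m-1 .
\]
So $\{\bar\Lambda\}$ is linked to $\{\Lambda\}$. By Proposition \ref{ear} the set $\{\Lambda,\bar\Lambda\}$ is closed and has $\rho=2m-1$. By Lemma \ref{rational} its field contains $\xi_1$, which is a contradiction.

Put $\gamma=1/2$ in the situation of (\ref{b2}) and $\gamma=2/3$ otherwise. We have shown that $|b|-1\geq\gamma p_b$ for all $b$. In (\ref{count}) the first root contributes $1$, and each further root contributes at least $\gamma$. For $t=0$ this gives $2n\geq\gamma(p-1)$, which is (\ref{b1}). For $t>0$ take the first root to be marked and not small. Then
\[
2n\geq\sum_{\LL}(m_i-1)+\gamma p ,
\]
which gives (\ref{b2}) and (\ref{b3}). The cases of equality are constructed in the next subsection.
\eop

\subsection{Examples}

Consider a product $\Pi$ of projective spaces $\CP^{m_i}$ with a distinguished factor $\CP^{m_0}$. Divide the other factors into groups $b$ of the following types:
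\begin{itemize}
\item[I.] one factor with $m_i\geq2$ (allowed if $m_0\geq2$);
\item[II.] two factors $\CP^1$ (allowed if $m_0\geq2$);
\item[III.] three factors $\CP^1$.
\end{itemize}
For each group take a form $f_b$ which is linear in the distinguished factor and in each factor of $b$. Let $X\subset\Pi$ be the common zero set of the $f_b$. Given a list for which equality holds, make the following choice.
\begin{itemize}
\item For (\ref{b1}), take $m_0=1$ and $n$ groups of type III.
\item For (\ref{b2}), take $m_0=k_1+1$, groups of type I of dimensions $k_2+1,\dots,k_t+1$, and $p/2$ groups of type II.
\item For (\ref{b3}), take $m_0=2k_1+1$, groups of type I of dimensions $2k_2+1,\dots,2k_t+1$, and $p/3$ groups of type III.
\end{itemize}
In each case the expected dimension of $X$ is $2n+1$. In the first and third cases give each factor its real structure without fixed points. Every $f_b$ then involves an even number of quaternionic vector spaces, so the space of such forms has a real structure. We take the $f_b$ to be real.

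\medskip\noindent
{\em The lines.} Let $l\subset\Pi$ be a curve which projects isomorphically onto a line in each factor, and which is real in the real cases. Its normal bundle $N$ in $\Pi$ is a sum of copies of $\OO(2)$ and $\OO(1)$. Choose ratios $\xi_i$ of linear forms on the factors which all restrict to the same parameter $\lambda$ on $l$. Sections of $N(-2)$ are given by vectors $(c_i\,\partial_\lambda)$ with constant $c_i$, modulo those with all $c_i$ equal. Consider the forms
\[
f_b=\sum_{i\in b}(\xi_i-\xi_0)g_i .
\]
Here $g_i$ is multilinear in the $\xi_j$, $j\in b\setminus\{i\}$, and the $g_i(\lambda,\dots,\lambda)$ are a basis of the polynomials of degree less than $|b|$. The differential $df:N\to\bigoplus_b\OO(|b|+1)$ sends $(c_i)$ to $\big(\sum_{i\in b}(c_i-c_0)g_i\big)_b$. So it induces an isomorphism on sections after twisting by $\OO(-2)$. It follows that $df$ is surjective, and that its kernel $N'$ has $H^0(N'(-2))=H^1(N'(-2))=0$. Thus $X$ is smooth along $l$, and $N'=\OO(1)^{2n}$.

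This property is Zariski open among forms vanishing on $l$, so in the real cases it holds for some real forms. By Kodaira's stability theorem all nearby forms also have such a line, which can be taken real if they are real. From now on we may therefore assume that the $f_b$ are general.

\medskip\noindent
{\em The divisors.} The variety $X$ is smooth and irreducible, and its Picard group is freely generated by the hyperplane classes $H_i$ of the factors. To see this, adjoin one group at a time to the variety $X_0$ already constructed. Smoothness follows from Bertini's theorem. For type I the new variety is a projective bundle over $X_0$, after sets of codimension at least two are removed from both. For types II and III it is the blow-up of $X_0\times\CP^1$ or $X_0\times(\CP^1)^2$ along the intersection of two general members of a linear system without base points. The image of this system has dimension at least three, so the centre is smooth and irreducible.

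Let $D\sim\sum c_iH_i$ be an effective divisor, of degree $e=\sum c_i$ on $l$. It has non-negative degree on every family of irreducible curves which covers $X$. We claim that, for distinct $i,j$ in a group,
\begin{equation}\label{cover}
\begin{array}{ll}
0\leq c_i\leq e & \mbox{for type I},\\
c_i+c_j\geq0,\quad c_i\leq e & \mbox{for type II},\\
0\leq c_i+c_j\leq e & \mbox{for type III}.
\end{array}
\end{equation}
For the lower bounds, use curves along which only the indicated factors vary. For the upper bounds, keep the indicated factors fixed and move along a line in $\CP^{m_0}$. For type I this line is taken in the hyperplane $f_b=0$. For types II and III the equation $f_b=0$ determines the remaining factor of $b$ as a function of degree one. The lines of $\CP^{m_0}$ used here are general. Over a general line, the hypersurface of every other group is covered by curves of multidegree $(1,\dots,1)$, since the tangent directions of the deformations of $l$ fill an open set. Use these curves for the other groups. This proves (\ref{cover}).

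If $e=0$, then (\ref{cover}) forces all $c_i$ to vanish. So every prime divisor of $X$ meets $l$.

\medskip\noindent
{\em The fibrations.} The function field of $X$ is generated by pencils and has transcendence degree $2n+1$. By Lemma \ref{rational}, every pencil defined near $l$ is a rational function on $X$.

Suppose that $H_i$ and $H_j$ are isomorphic near $l$, with $i\neq j$. The ratio of a section of $H_i$ to a section of $H_j$ is then a pencil or a constant, and so is rational. Its divisor agrees near $l$ with the difference of the two hyperplane sections. It therefore agrees with it on $X$, which contradicts the independence of the $H_i$. So the $H_i$ give distinct marked bundles, with at least $m_i+1$ independent sections. If $t>0$, one further marked bundle or one further section would violate (\ref{b2}) or (\ref{b3}). The list is thus exactly the prescribed one.

In the case of (\ref{b1}), let $D$ be the polar divisor of any pencil, so that $e=1$. Keep two factors fixed in every group at once and vary $\xi_0$. These curves cover $X$, so
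\[
\sum_b\;\max_{i\neq j\in b}(c_i+c_j)\leq1 .
\]
All the sums $c_i+c_j$ within a group are non-negative. A group with maximum $0$ therefore has coefficients $(0,0,0)$, and a group with maximum $1$ has coefficients $(1,0,0)$ in some order. Hence $D\sim H_i$ for some $i$. The pencil is then constant on the components of the general fibre of $\xi_i$, and so is a M\"obius function of $\xi_i$ by Lemma \ref{rational}. There are thus exactly $3n+1$ fibrations, and all of them are real. This completes the proof of Proposition \ref{main}.

\subsection{Four dimensions}

{\bf Proof of Proposition \ref{four}.} Put $n=1$. A marked bundle with $m_i=3$ identifies a neighbourhood of $l$ with a neighbourhood of a line in $\CP^3$, so the conformal structure is flat. Conversely a flat structure has such a bundle, and by (\ref{b2}) no other. The list (a)--(c), the Riemannian bound and the existence statements now follow from Proposition \ref{main}.

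In the three largest cases the marked bundles have $\sum m_i=4$. They are dependent because $\dim\PT=3$, and by (\ref{sum}) they form a circuit. By Lemma \ref{circuit} they map $\PT$ dominantly to a hypersurface $X$ of multidegree $(1,\dots,1)$. Let $\tilde X$ be a resolution, and let $\phi$ be the induced meromorphic map from $\PT$ to $\tilde X$. Take $T$ and $s/s_0=P/Q$ as in the proof of Lemma \ref{circuit}. Near a general line $l'$ the map $\phi$ is holomorphic and these four pencils have no base points.

Define $\tilde B$ and $\tilde R$ on $\tilde X$, near $\phi(l')$, in the same way as $B=B(P,Q)$ and $R=R(T/\C)$. Then $B=\phi^*\tilde B$ and $R=\phi^*\tilde R+E$, where $E$ is the zero divisor of the Jacobian of $\phi$. Lemma \ref{val} on $\tilde X$ gives $\tilde B\leq\tilde R$, and Lemma \ref{attach} gives $B=R$. Hence $E=0$. The map $\phi$ is injective on $l'$, so it embeds a neighbourhood of $l'$ as an open subset of $\tilde X$.
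\eop

\section{Further Remarks}

\subsection{The extremal four-manifolds}
A Riemannian conformal structure with four hyper-Hermitian structures is governed by one real quadrilinear form $f$ on $\C^2$. The examples of Subsection 4.1 are open subsets of
\[
\{(g_1,g_2,g_3)\in SU(2)^3\;:\;f(\pi,g_1\pi,g_2\pi,g_3\pi)=0\mbox{ for all }\pi\in\C^2\},
\]
which is given by five real equations on a nine-dimensional group. The conformal structure determines its four fibrations. It therefore determines $f$ up to scale, the action of $SU(2)^4$ and permutations. So these examples depend on at least $16-1-12=3$ essential parameters.

In case (c) of Proposition \ref{four} the bilinear form has rank three, since a form of rank two would identify a pencil of one bundle with a pencil of the other. The hypersurface is then the flag manifold of $\C^3$. Near a general point, $\M$ is the complexification of the Fubini--Study conformal structure.

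\subsection{Maxwell fields and Einstein--Weyl connections}
If there are exactly four hyper-Hermitian structures, (\ref{sum}) reads $-K=L_1+L_2+L_3+L_4$. The tensor product of the four twisted photons is therefore trivial, and the Lee forms satisfy
\[
dA_1+dA_2+dA_3+dA_4=0 .
\]

Calderbank \cite{C2} proved that a non-closed Einstein--Weyl connection on a Riemannian ASD four-manifold is locally the canonical connection of a hyper-Hermitian structure (see also \cite[Proposition 3]{AG}). So a connected ASD four-manifold which is not conformally flat has at most four such connections.

\subsection{Neutral signature}
The complexified bounds apply to real-analytic metrics of signature $(++--)$. Smooth ASD metrics of that signature need not be analytic, and our argument does not cover them.

\section{Appendix}

We use the following theorems of Kodaira \cite{K1,K2}. If a compact submanifold $l$ has normal bundle $N$ with $H^1(N)=0$, then its small deformations form a manifold with tangent space $H^0(N)$. They persist, in a family smooth over the parameter space, under small deformations of the ambient manifold.

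Let $l$ be rational with $N=\OO(1)^{2n}$, let $\M$ be its space of deformations, and put $\mathcal{F}=\{(x,z):z\in l_x\}$. The map $\mathcal{F}\to\PT$ is a submersion, so a general line avoids any given analytic set of codimension at least two. Since $H^1(N(-2))=0$, the lines through a point sweep out a set with non-empty interior, and their tangent directions at that point fill an open set. For the same reason the pairs of distinct points on a common line form an open subset of $\PT\times\PT$.

By a complexified quaternionic manifold we mean a manifold which is locally such a space $\M$, with its decomposition $T\M=\mathbb{S}\otimes\mathbb{S}'$ into bundles of ranks $2n$ and $2$ \cite{BE}. For $n=1$ these are the complexified ASD conformal structures \cite{Pe}. We have $\mathcal{F}=\mathbb{P}(\mathbb{S}')$. A compatible triple $(J_1,J_2,J_3)$ acts on $\mathbb{S}'$, and amounts to a trivialisation $\mathcal{F}=\M\times\CP^1$. It is integrable exactly when the projection to $\CP^1$ descends to $\PT$. Constant rotations of the triple act by M\"obius transformations. For $n=1$ this is Proposition \ref{known}.

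The twistor space of a real quaternionic manifold is a complex manifold with an antiholomorphic involution. The points of $\M$ give invariant lines, on which the involution is the antipodal map \cite{AHS,S}. Conversely, the invariant lines near such a line form a quaternionic manifold \cite{AHS,PP}. Compatible hypercomplex structures correspond to the holomorphic maps to $\CP^1$ which have degree one on the lines and take the involution to the antipodal map.

\begin{thebibliography}{99}
\bibitem{AG} V. Apostolov and P. Gauduchon, Self-dual Einstein Hermitian four manifolds, arXiv:math/0003162.
\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, Self-duality in four-dimensional Riemannian geometry, Proc. Roy. Soc. London A {\bf 362} (1978) 425--461.
\bibitem{BE} T. N. Bailey and M. G. Eastwood, Complex paraconformal manifolds -- their differential geometry and twistor theory, Forum Math. {\bf 3} (1991) 61--103.
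\bibitem{BMW} D. Bath, M. Musta\c{t}\u{a} and U. Walther, Singularities of square-free polynomials, arXiv:2412.11309.
\bibitem{BH} L. Bonavero and A. H\"oring, Quasi-lines and their degenerations, arXiv:math/0702484.
\bibitem{Bo} C. P. Boyer, A note on hyper-Hermitian four-manifolds, Proc. Amer. Math. Soc. {\bf 102} (1988) 157--164.
\bibitem{Br} M. Brion, Multiplicity-free subvarieties of flag varieties, Contemp. Math. {\bf 331} (2003) 13--23.
\bibitem{C1} D. M. J. Calderbank, Selfdual Einstein metrics and conformal submersions, arXiv:math/0001041.
\bibitem{C2} D. M. J. Calderbank, The Faraday 2-form in Einstein--Weyl geometry, Math. Scand. {\bf 89} (2001) 97--116.
\bibitem{D} M. Dunajski, The twisted photon associated to hyper-Hermitian four-manifolds, J. Geom. Phys. {\bf 30} (1999) 266--281.
\bibitem{ET} M. G. Eastwood and K. P. Tod, Local constraints on Einstein--Weyl geometries, J. reine angew. Math. {\bf 491} (1997) 183--198.
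\bibitem{IN} P. Ionescu and D. Naie, Rationality properties of manifolds containing quasi-lines, arXiv:math/0304006.
\bibitem{IV} P. Ionescu and C. Voica, Models of rationally connected manifolds, J. Math. Soc. Japan {\bf 55} (2003) 143--164.
\bibitem{K1} K. Kodaira, A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds, Ann. of Math. {\bf 75} (1962) 146--162.
\bibitem{K2} K. Kodaira, On stability of compact submanifolds of complex manifolds, Amer. J. Math. {\bf 85} (1963) 79--94.
\bibitem{PP} H. Pedersen and Y. S. Poon, Twistorial construction of quaternionic manifolds, in Proceedings of the Sixth International Colloquium on Differential Geometry, Santiago de Compostela (1989).
\bibitem{PS} H. Pedersen and A. Swann, Riemannian submersions, four-manifolds and Einstein--Weyl geometry, Proc. London Math. Soc. {\bf 66} (1993) 381--399.
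\bibitem{Pe} R. Penrose, Nonlinear gravitons and curved twistor theory, Gen. Rel. Grav. {\bf 7} (1976) 31--52.
\bibitem{S} S. M. Salamon, Differential geometry of quaternionic manifolds, Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986) 31--55.
\end{thebibliography}
\end{document}
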